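# Model simplification and irreversibility without time-scale separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the limit of infinite time-scale separation, simplifying a Markov chain lowers the adiabatic entropy production rate and preserves the non-adiabatic one. We prove a finite-time form of this law for every irreducible chain with $n$ states, every initial distribution and every set of removed states. Let $\tau$ be the lifetime of the removed set, and let $\Delta$ be the free energy dissipated during $[t/2,t]$. For $t\ge12(n-1)\tau$, the square roots of the original and reduced non-adiabatic rates differ by at most $210(n-1)\sqrt{\tau\Delta}/t$. The non-adiabatic part is therefore preserved once $t\gg n^2\tau$, whatever the transition rates, and this threshold is optimal. The adiabatic part decreases by an explicit amount, up to corrections of order $n\tau/t$.

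## 1 Introduction

Stochastic thermodynamics measures the irreversibility of a molecular system by the entropy production rate of a Markov model [1]. This rate splits into an adiabatic part, which is the cost of maintaining the steady state, and a non-adiabatic part, which is the rate at which free energy is dissipated [2, 3]. Since every model omits some states, one needs to know how far each part depends on the level of description.

Much is known when the omitted dynamics is infinitely fast. The removal of fast states was studied in [4], and the aggregation of fast classes in [5, 6]. Bo and Celani computed the hidden entropy production by asymptotic expansion [7], and Nakayama and Kawaguchi showed that the excess entropy production survives the limit [8]. Jia [9] treated removal and aggregation together. Using quasi-steady-state approximations, he found that both lower the adiabatic part and preserve the non-adiabatic part. Under detailed balance, Mielke and Stephan proved convergence of the energy–dissipation structure [10].

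Less is known at finite rates. Exact results concern the steady state, where the non-adiabatic part vanishes. There, decimation with memory can retain the entropy production [11], and the trace of a chain on a subset does not increase it [12]. The quantitative estimates of Hilder, van Meurs and Sharma [13] concern probability distributions and involve log-Sobolev constants of the model. To our knowledge, no earlier result controls the error in the transient entropy production rates uniformly in the transition rates. Such control is needed for networks whose rates cover many orders of magnitude with no gap between fast and slow.

In this paper, we show that no gap is needed. It suffices that the process be old compared with the lifetime of the removed states. We give explicit error bounds, show that the required age is optimal, and recover the conclusions of [9] as a limit. The main outside ingredient is the steepest increase theorem for phase-type distributions, due to O'Cinneide and Yao [14, 15].

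## 2 Model

We consider an irreducible Markov chain on $S=\{1,\dots,n\}$ with a time-independent generator $Q=(q_{ij})$ and exit rates $q_i=-q_{ii}$. Its distribution solves $\dot p=pQ$ from an arbitrary initial condition, and its steady state is $\pi$. Set $h_i=p_i/\pi_i$, $J_{ij}=p_iq_{ij}$ and $J^{ss}_{ij}=\pi_iq_{ij}$. The free energy and the two parts of the entropy production rate $e_p=e_p^{(ad)}+e_p^{(na)}$ are

$$F=\sum_ip_i\log h_i,\qquad e_p^{(ad)}=\sum_{i\ne j}J_{ij}\log\frac{J^{ss}_{ij}}{J^{ss}_{ji}},\qquad e_p^{(na)}=\sum_{i\ne j}J_{ij}\log\frac{h_i}{h_j}=-\frac{dF}{dt}.\tag{1}$$

Whenever we discuss $e_p^{(ad)}$ or $e_p$, we assume that $q_{ij}>0$ implies $q_{ji}>0$. Inequalities between vectors or matrices are entrywise.

Let $L_{ij}=\pi_jq_{ji}/\pi_i$ be the time-reversed generator. Then $\dot h=Lh$, and $h(t)>0$ for $t>0$. The function $\beta(a,b)=a\log(a/b)-a+b$ is jointly convex, and $\log x\le x-1$ gives

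$$(\sqrt a-\sqrt b)^2\le\beta(a,b)\le\frac{(a-b)^2}{b},\qquad \beta(a,b)\le2\beta(a,d)+\frac{(d-b)^2}{b}.\tag{2}$$

For the last inequality, note that $\beta(a,b)-2\beta(a,d)=a\log\frac{d^2}{ab}+a+b-2d$.

For a positive vector $f$, define

$$D(f)=\sum_{i\ne j}\pi_iq_{ij}\beta(f_i,f_j)=-\sum_i\pi_i(Lf)_i\log f_i.\tag{3}$$

Then $e_p^{(na)}=D(h)$. Likewise $e_p^{(ad)}=\sum_ip_ia_i$, where

$$a_i=\sum_{j\ne i}q_{ij}\log\frac{q_{ij}}{L_{ij}}=\sum_{j\ne i}\beta(q_{ij},L_{ij})\ge0.$$

## 3 Simplification of general Markov chains

Divide $S$ in any way into nonempty sets $R$ of retained states and $B$ of removed states. The letters $r,s$ denote retained states. Set

$$G=(-Q_{BB})^{-1},\qquad \tilde Q=Q_{RR}+Q_{RB}GQ_{BR}.$$

Thus $\tilde Q$ generates the trace of the chain on $R$ [16]. Let $H_{ir}$ be the probability that the chain started at $i$ first meets $R$ at $r$. The rows of $H$ form the identity on $R$ and the matrix $GQ_{BR}$ on $B$. Hence every row vector $x$ satisfies

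$$xQH=x_R\tilde Q.\tag{4}$$

In particular, $\pi_R\tilde Q=0$.

As in [9], the reduced fluxes are $\tilde J_{rs}=p_r\tilde q_{rs}$ and $\tilde J^{ss}_{rs}=\pi_r\tilde q_{rs}$. The rates $\tilde e_p^{(ad)}$ and $\tilde e_p^{(na)}$ are defined by (1) with these fluxes, and $\tilde D$ by the first sum in (3) with $\tilde Q$ in place of $Q$.

The probability of the removed states is reassigned through $H$:

$$\tilde p=pH,\qquad\tilde\pi=\pi H,\qquad\tilde F=\sum_r\tilde p_r\log\frac{\tilde p_r}{\tilde\pi_r}.$$

The reduced chain has transition rates $\pi_r\tilde q_{rs}/\tilde\pi_r$ and steady state $\tilde\pi$. It carries the fluxes $\tilde J$ when its occupations are $\tilde\pi_rh_r$. The set $B$ may hold almost all the probability, so this construction also covers aggregation (Section 7).

We define the *lifetime* $\tau$ of $B$ as the least number such that

$$G^2\le\tau G.\tag{5}$$

The ratio $(G^2)_{ij}/G_{ij}$ is the mean of $u$ under the weight $(e^{uQ_{BB}})_{ij}\,du$. So $\tau$ is the longest mean duration of a passage between two states inside $B$, a discrete version of the conditional lifetime in [17]. It satisfies

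$$\max_i(G\mathbf 1)_i\le\tau\le\sum_{k\in B}G_{kk}.\tag{6}$$

The first inequality follows from (5) and $GQ_{BR}\mathbf 1=\mathbf 1$. The second follows from $G_{ik}G_{kj}\le G_{ij}G_{kk}$, which is the Markov property at the first visit to $k$.

**Theorem 1.** *Let $t\ge12(n-1)\tau$ and $\Delta=F(t/2)-F(t)$. Then, at time $t$,*

$$\Big|\sqrt{e_p^{(na)}}-\sqrt{\tilde e_p^{(na)}}\Big|\le\frac{210(n-1)\sqrt{\tau\Delta}}{t}.\tag{7}$$

*Moreover, $F\ge\tilde F$ and*

$$F-\tilde F+\sum_r\beta(\tilde p_r,\tilde\pi_rh_r)\le\frac{12(n-1)\tau\Delta}{t}.\tag{8}$$

Let $\bar e=2\Delta/t$ be the mean dissipation rate over $[t/2,t]$. The right side of (7) is at most $150\sqrt{(n^2\tau/t)\,\bar e}$. The error is thus measured against the recent dissipation, so the bound stays informative on metastable plateaus and arbitrarily far from the steady state. By (8), the occupations $\tilde\pi_rh_r$ are also close to $\tilde p_r$.

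To describe the adiabatic part, call a path $\omega=(i_0,\dots,i_k)$ with $k\ge1$ an *excursion* if it follows allowed transitions, its ends lie in $R$, and its other states lie in $B$. Give it the weight

$$W(\omega)=q_{i_0i_1}\prod_{j=1}^{k-1}\frac{q_{i_ji_{j+1}}}{q_{i_j}}.$$

Define $W^*$ in the same way from $L$. Let $w_{rs}$ and $w^*_{rs}$ be the total weights of the excursions from $r$ to $s$, including the case $s=r$. Set

$$K(t)=\sum_rp_r(t)\kappa_r,\qquad\kappa_r=\sum_s\sum_{\omega:r\to s}W(\omega)\log\frac{W(\omega)/w_{rs}}{W^*(\omega)/w^*_{rs}}\ge0.\tag{9}$$

**Theorem 2.** *For every $t>0$,*

$$e_p^{(ad)}(t)\ge\Big(1-\frac{(n-1)\tau}{t}\Big)\big(\tilde e_p^{(ad)}(t)+K(t)\big).\tag{10}$$

*If $t\ge12(n-1)\tau$ and $t'=t-t/(6(n-1))$, then also*

$$e_p^{(ad)}(t)\le\tilde e_p^{(ad)}(t)+K(t)+\frac{33(n-1)\tau}{t}\,e_p^{(ad)}(t').\tag{11}$$

Together, the two theorems show that the total loss $e_p-\tilde e_p$ equals $K$ up to the stated errors.

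## 4 Backward steps of the master equation

We use the following published result.

**Steepest increase theorem** [14, 15]. *If $\psi$ is the density of the absorption time of a Markov chain with $n$ transient states, then $\psi(u)/u^{n-1}$ is nonincreasing for $u>0$.*

Apply it to the chain $L$, started at $i$ and killed at rate $\delta$ in state $j$. Dividing the density by $\delta$ and letting $\delta\to0$, we find that $(e^{uL})_{ij}/u^{n-1}$ is nonincreasing. Equivalently,

$$Le^{uL}\le\frac{n-1}{u}\,e^{uL}.\tag{12}$$

Fix $t>0$ and set

$$c=\frac{6(n-1)}{t},\qquad T=I-\frac Lc,\qquad M=Te^{tL/6}.$$

By (12), $M$ is a stochastic matrix, and $\pi M=\pi$. Therefore the vectors

$$h^{(j)}=T^jh(t)=M^jh(t-jt/6),\qquad j=0,1,2,3,$$

are positive probability densities with respect to $\pi$. They are Euler steps of the master equation taken backward in time, since $Lh^{(j)}=c(h^{(j)}-h^{(j+1)})$.

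Write $\Phi(f)=\sum_i\pi_if_i\log f_i$. By (3), for $j=0,1,2$,

$$\Delta_j:=\Phi(h^{(j+1)})-\Phi(h^{(j)})=\frac{D(h^{(j)})}{c}+\sum_i\pi_i\beta(h^{(j+1)}_i,h^{(j)}_i)\ge0.\tag{13}$$

Since $h^{(3)}=M^3h(t/2)$, Jensen's inequality gives $\Phi(h^{(3)})\le F(t/2)$. Hence

$$\Delta_0+\Delta_1+\Delta_2\le\Delta.\tag{14}$$

We next control the velocity $v=Lh(t)$. The function $\varphi(u)=e^{-cu}h_i(u)$ has $j$th derivative $(-c)^je^{-cu}(T^jh(u))_i$. For $u\ge t/2$ and $j\le3$, the factor $T^jh(u)=M^jh(u-jt/6)$ is nonnegative. So $(2\varphi\varphi''-\varphi'^2)'=2\varphi\varphi'''\le0$ there. As $2\varphi\varphi''-\varphi'^2$ vanishes at infinity, it is nonnegative. This is a classical inequality for multiply monotone functions [18], and at time $t$ it reads

$$b^2\le2ad,\qquad\text{where }(a,b,d)=(h_i^{(0)},h_i^{(1)},h_i^{(2)}).$$

If $b\le6a$, then $(b-a)^2/a\le(1+\sqrt6)^2(\sqrt b-\sqrt a)^2$. If $b>6a$, then $d\ge3b$, and so

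$$(\sqrt d-\sqrt b)^2\ge(1-3^{-1/2})^2\frac{b^2}{2a}\ge\frac{(b-a)^2}{12a}.$$

Put $\delta^{(j)}_i=\big(\sqrt{h_i^{(j+1)}}-\sqrt{h_i^{(j)}}\big)^2$. The two cases, together with (2) and (13), give

$$\frac{v_i^2}{h_i}\le12c^2\big(\delta_i^{(0)}+\delta_i^{(1)}\big),\qquad\sum_i\pi_i\delta_i^{(j)}\le\Delta_j.\tag{15}$$

## 5 Preservation of the non-adiabatic part

Let $\langle\cdot\rangle$ denote the average over pairs $(i,r)\in S\times R$ with weights $\pi_iH_{ir}$. For $f>0$, set

$$V(f)=\langle\beta(f_i,f_r)\rangle,\qquad E(f)=D(f)-\tilde D(f).$$

Apply (4) to $x_i=\pi_if_i$, for which $(xQ)_i=\pi_i(Lf)_i$. Since $\tilde D(f)=-\sum_r(x_R\tilde Q)_r\log f_r$, we obtain

$$E(f)=\Big\langle(Lf)_i\log\frac{f_r}{f_i}\Big\rangle.\tag{16}$$

Suppose that $\gamma>0$ and $g=f-Lf/\gamma\ge0$. Average the identity

$$\beta(g_i,f_r)=\beta(f_i,f_r)+\beta(g_i,f_i)+(g_i-f_i)\log(f_i/f_r)$$

and use (16). This gives

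$$\langle\beta(g_i,f_r)\rangle=V(f)+\langle\beta(g_i,f_i)\rangle+E(f)/\gamma.\tag{17}$$

We first show that $V$ is small. Let $G^*=(-L_{BB})^{-1}$. Time reversal gives

$$\pi_iG^*_{ij}=\pi_jG_{ji},\qquad\pi_i(G^*L_{BR})_{is}=\pi_s(Q_{RB}G)_{si}.\tag{18}$$

In particular, $G^*$ also satisfies (5). By the definition of $g$,

$$f_B=(\gamma-L_{BB})^{-1}(L_{BR}f_R+\gamma g_B).$$

Taking $f=\mathbf 1$ shows that the coefficients in each row sum to one. Convexity of $\beta$ and $0\le(\gamma-L_{BB})^{-1}\le G^*$ now give, for $i\in B$,

$$\beta(f_i,f_r)\le\sum_s(G^*L_{BR})_{is}\beta(f_s,f_r)+\gamma\sum_{j\in B}G^*_{ij}\beta(g_j,f_r).$$

Multiply by $\pi_iH_{ir}$ and sum over $i\in B$ and $r$. By (18) and (5),

$$\begin{aligned}V(f)&\le\sum_{s,r}\pi_s(Q_{RB}G^2Q_{BR})_{sr}\beta(f_s,f_r)+\gamma\sum_{j\in B}\sum_r\pi_j(G^2Q_{BR})_{jr}\beta(g_j,f_r)\\&\le\tau\tilde D(f)+\gamma\tau\langle\beta(g_i,f_r)\rangle.\end{aligned}$$

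When we substitute (17), the unknown terms $\tilde D$ and $E$ add up to $D$. This yields the key estimate

$$(1-\gamma\tau)V(f)\le\tau D(f)+\gamma\tau\sum_i\pi_i\beta(g_i,f_i).\tag{19}$$

Now assume $t\ge12(n-1)\tau$, that is, $c\tau\le1/2$. Write

$$h=h(t),\qquad D=D(h),\qquad E=E(h),\qquad V_j=V(h^{(j)}),\qquad\Theta=c^2\tau\Delta.$$

Taking $f=h^{(j)}$ and $\gamma=c$ in (19), and using (13), we obtain

$$V_j\le2c\tau\Delta_j\le\Delta_j,\qquad j=0,1,2.\tag{20}$$

Direct expansion shows that $V_0$ equals the left side of (8), and $F\ge\tilde F$ by the log sum inequality. This proves (8).

For (7) we need two averages of the velocity, $I_1=\langle v_i^2/h_i\rangle$ and $I_2=\langle v_r^2/h_r\rangle$. The triangle inequality for square roots, together with (2), (15) and (20), gives for $j=0,1$

$$\langle\delta^{(j)}_r\rangle\le3\big(V_{j+1}+\langle\delta_i^{(j)}\rangle+V_j\big)\le3(2\Delta_j+\Delta_{j+1}).$$

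It follows from (14) and (15) that

$$I_1\le12\,\Theta/\tau,\qquad I_2\le108\,\Theta/\tau.\tag{21}$$

We may also take $f=h$ and $\gamma=1/(2\tau)\ge c$ in (19). With (2), this gives

$$V_0\le2\tau D+4\tau^2I_1\le\tau(2D+48\Theta).\tag{22}$$

Finally, let $\sigma>0$ and $\gamma=c+\sigma$, so that $g=h-v/\gamma=(\sigma h+ch^{(1)})/\gamma$. The left side of (17) is nonnegative, and therefore

$$-E\le\gamma V_0+I_1/\gamma\le cV_0+\sigma V_0+I_1/\sigma.$$

For the other direction, the last inequality in (2) with $d=g_r$ gives

$$\langle\beta(g_i,h_r)\rangle\le2V(g)+I_2/\gamma^2.$$

Convexity gives $\gamma V(g)\le\sigma V_0+cV_1$. Hence, by (17),

$$E\le2\gamma V(g)+I_2/\gamma-\gamma V_0\le2cV_1+\sigma V_0+I_2/\sigma.$$

We have $cV_j\le2\Theta$ by (20). Using (21) and (22) and optimizing over $\sigma$, we arrive at

$$|E|\le4\Theta+2\sqrt{108\,\Theta(2D+48\Theta)}\le30\sqrt{\Theta D}+148\,\Theta.\tag{23}$$

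Write $\tilde D=D-E$. By (23), $\sqrt{\tilde D}\le\sqrt D+15\sqrt\Theta$. The bound $\sqrt D-\sqrt{\tilde D}\le35\sqrt\Theta$ is trivial if $\sqrt D\le35\sqrt\Theta$. Otherwise it follows from

$$\sqrt D-\sqrt{\tilde D}\le|E|/\sqrt D\le(30+148/35)\sqrt\Theta.$$

Since $\sqrt\Theta=6(n-1)\sqrt{\tau\Delta}/t$, this proves (7) and completes the proof of Theorem 1. ∎

## 6 Loss of the adiabatic part

The excursion argument below has steady-state counterparts in [4, 7, 12]. The new step is its transfer to the time-dependent distribution.

We have $w_{rs}=\tilde q_{rs}$ for $r\ne s$, and reversing paths gives $\pi_rw^*_{rs}=\pi_sw_{sr}$. Hence

$$\tilde e_p^{(ad)}=\sum_{r,s}p_rw_{rs}\log\frac{w_{rs}}{w^*_{rs}}.$$

The quantity $\log(W/W^*)$ is the sum of $\log(q_{ij}/L_{ij})$ over the steps of the excursion. Among the excursions from $r$, a step $r\to j$ has total weight $q_{rj}$. A step $i\to j$ with $i\in B$, counted with multiplicity, has total weight $(Q_{RB}G)_{ri}q_{ij}$. Summing $W\log(W/W^*)$ over these excursions therefore gives $a_r+(Q_{RB}Ga_B)_r$. By (9) and (18),

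$$\tilde e_p^{(ad)}+K=\sum_i\pi_i\bar h_ia_i,\qquad\text{where }\bar h_R=h_R,\quad\bar h_B=G^*L_{BR}h_R.\tag{24}$$

It remains to compare $\bar h$ with $h$. Their difference is $\bar h_B-h_B=G^*v_B$. We claim that if $f>0$, $Lf\le\gamma f$ and $0<\gamma\tau<1$, then

$$G^*f_B\le\frac{\tau}{1-\gamma\tau}f_B.\tag{25}$$

Indeed, $y=(\gamma-L_{BB})f_B$ is nonnegative, and $G^*y=f_B+\gamma G^*f_B\ge f_B$. Thus $G^*f_B\le(G^*)^2y\le\tau(f_B+\gamma G^*f_B)$, which is (25).

By (12), $v\le c_0h$ with $c_0=(n-1)/t$. If $c_0\tau<1$, then (25) gives

$$h\ge(1-c_0\tau)\bar h.\tag{26}$$

Since $a_i\ge0$, equations (24) and (26) imply (10). If $c_0\tau\ge1$, then (10) is trivial.

For (11), use $-v\le ch^{(1)}$ and apply (25) to $f=h^{(1)}$ with $\gamma=c$. This gives $h\le\bar h+2c\tau h^{(1)}$. The function $\varphi$ of Section 4 is convex on $[t-1/c,t]$, so $-\varphi'(t)\le c\varphi(t-1/c)$. In other words, $h^{(1)}\le e\,h(t')$. As $12e<33$, inequality (11) follows, and Theorem 2 is proved. ∎

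Each inner sum in (9) is a multiple of a relative entropy. Hence $K=0$ exactly when any two excursions with the same starting point and the same end point have the same affinity $\sum_j\log(q_{i_ji_{j+1}}/q_{i_{j+1}i_j})$.

## 7 Removal of transient states and aggregation of recurrent states

We now recover the conclusions of [9]. Let $Q=Q^f/\varepsilon+Q^s$ with fixed generators $Q^f$ and $Q^s$. Let $A_1,\dots,A_m$ be the recurrent classes of $Q^f$, with steady states $\mu^1,\dots,\mu^m$ extended by zero. Let $H^0_{ik}$ be the probability that the fast process started at $i$ is absorbed in $A_k$.

The limiting reduced generator is $\hat q_{kl}=(\mu^kQ^sH^0)_l$. We assume that it is irreducible, with steady state $\hat\pi$. The averaging theorem [19] states that for fixed $p(0)$ and $t>0$,

$$p(t)\to\sum_k\hat p_k(t)\mu^k,\qquad\text{where }\frac{d\hat p}{dt}=\hat p\hat Q,\quad\hat p(0)=p(0)H^0.$$

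Also $\pi\to\sum_k\hat\pi_k\mu^k$, because every limit point $x$ of $\pi$ satisfies $xQ^f=0$ and $xQ^sH^0=0$.

Choose one state $r_k$ in each class and let $R=\{r_1,\dots,r_m\}$. Then $Q^f_{BB}$ is invertible, so $H\to H^0$, and $\tau=O(\varepsilon)$ by (6). Equation (4) with $x=\mu^k$ gives

$$\mu^k_{r_k}\tilde q_{r_kr_l}=(\mu^kQ^sH)_{r_l}\to\hat q_{kl}.$$

Thus $\tilde J$ and $\tilde J^{ss}$ converge to the fluxes of the chain $\hat Q$, and $h_{r_k}\to\hat p_k/\hat\pi_k>0$.

Iterating $\pi_j\ge\pi_iq_{ij}/q_j$ along paths shows that $1/\min_i\pi_i=O(\varepsilon^{1-n})$. Hence $\Delta\le\log(1/\min_i\pi_i)=O(\log(1/\varepsilon))$. Theorems 1 and 2, with the lower semicontinuity of $\beta$, now give

$$F\to\hat F,\qquad e_p^{(na)}\to\hat e_p^{(na)},\qquad\liminf_{\varepsilon\to0}e_p^{(ad)}\ge\hat e_p^{(ad)}.$$

Both operations of [9] are therefore limits of a single removal.

For one fixed family, the error $E$ is in fact $O(\varepsilon)$. By (16), (18) and (5),

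$$|E|\le\frac{\|v\|_\infty}{\min_ih_i}\langle|h_i-h_r|\rangle\le\frac{\tau\|v\|_\infty}{\min_ih_i}\Big(\|v\|_\infty+\sum_{r\ne s}\tilde J^{ss}_{sr}|h_s-h_r|\Big).$$

Here $\min_ih_i$ stays away from zero by (26). By (6) for $G^*$ and Markov's inequality, the reversed chain stays in $B$ for a time $u$ with probability at most $2^{-\lfloor u/2\tau\rfloor}$. Stopping it at $R$ gives

$$h_i(u)\le\max_r\frac1{\pi_r}+\frac{2^{-\lfloor u/2\tau\rfloor}}{\min_j\pi_j}.$$

So $h(t)$ and $v=c\,(h(t)-Mh(5t/6))$ stay bounded, and $E=O(\varepsilon)$. Unlike the constant in (7), the constant here depends on the family.

## 8 Optimality of the threshold

Consider the ring $\mathbb Z_n$ with $q_{j,j+1}=1$ and no other transitions. Let $n=m\ell$ with $\ell\ge2$ and $m\ge240$, and retain every $\ell$th state. Then $\pi_j=1/n$ and $\tilde q_{r,r+\ell}=1$.

Number the states of a removed arc in the direction of motion. For $i\le j$ in the same arc, $G_{ij}=1$ and $(G^2)_{ij}=j-i+1$. All other entries vanish, so $\tau=\ell-1$.

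Let $\theta=2\pi/n$ and $\rho=1-\cos\theta$. For small $\alpha>0$, a solution of $\dot h=Lh$ is

$$h_j(t)=1+A(t)\cos(\theta j-t\sin\theta),\qquad A(t)=\alpha e^{-\rho t}.$$

As $\alpha\to0$, expansion to second order gives

$$F\sim\frac{A^2}{4},\qquad e_p^{(na)}\sim A^2\sin^2\frac\pi n,\qquad\tilde e_p^{(na)}\sim\frac{A^2}{\ell}\sin^2\frac\pi m.$$

For small $\alpha$, we therefore have $\tilde e_p^{(na)}\ge0.999\,\ell\,e_p^{(na)}$.

Take $t=1/\rho$. Then $t\ge n^2/(2\pi^2)\ge12n\tau$, so Theorem 1 applies. Moreover, $\Delta\sim\frac12(e-1)\,t\,e_p^{(na)}$. For small $\alpha$, it follows that

$$\frac{n^2\tau\Delta}{t^2}\le17\tau e_p^{(na)},\qquad\sqrt{\tilde e_p^{(na)}}-\sqrt{e_p^{(na)}}\ge0.41\sqrt{\tau e_p^{(na)}}.$$

Thus (7) becomes false if $210$ is replaced by $1/11$. It is sharp up to an absolute constant for every such $m$ and $\ell$.

For $\ell=2$, the reduced chain nearly doubles the dissipation rate, although $t\ge n^2\tau/20$ and $\Delta<t\,e_p^{(na)}$. Hence the condition $t\gg n^2\tau$ cannot be weakened in general. For larger $\ell$, simplification increases the non-adiabatic part by an arbitrarily large factor.

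## 9 Conclusions

We have shown that the thermodynamic effect of model simplification is governed by the ratio of the lifetime $\tau$ of the removed states to the age $t$ of the process. For $t\gg n\tau$, the free energy is preserved and the adiabatic part loses the excursion term $K$, up to the errors in (8), (10) and (11). The non-adiabatic part is preserved for $t\gg n^2\tau$, and the ring shows that this longer time is necessary in general. These bounds require neither detailed balance, nor a gap between rates, nor a lower bound on steady-state probabilities.

The number of states enters only through (12). Any smaller valid exponent can replace $n-1$ in Theorems 1 and 2. For $d$ independent two-state units, for example, the transition probabilities factorize and the exponent is $d$ rather than $2^d-1$.

The theorems concern time-independent rates, and they evaluate the reduced fluxes on the true probabilities of the retained states, as in [9]. A reduced chain evolved on its own is treated here only in the limit of Section 7. We have not optimized the numerical constants, and we do not claim that (7) gives the best rate when $t$ far exceeds $n^2\tau$.
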